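# The exact constant for mean estimation with heavy tails and adversarial contamination, attained in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a factor $1+o(1)$, the minimax error for estimating a high-dimensional mean under a covariance bound, with failure probability $\delta$ and an $\eta$-fraction of adversarial corruptions. The regime is $1\ll d\ll\log(1/\delta)+\eta n\ll n$. The constant is explicit and changes form at $\log(1/\delta)=(3-\log4)\eta n$. A polynomial-time estimator that knows neither $\delta$ nor $\eta$ comes arbitrarily close to it. A second polynomial-time estimator needs no information about the covariance and has the Gaussian constant on the confidence term.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with mean $\mu$ and covariance $\Sigma$. A possibly randomized adversary inspects the sample, changes at most $\eta n$ points, and returns $Y_1,\dots,Y_n$. We want the Euclidean error $|\hat\mu-\mu|$ to be small with probability at least $1-\delta$. Write
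$$k=\log(1/\delta),\qquad J=\eta n .$$

### Previous results

The optimal order of the error is $\sqrt{\operatorname{tr}\Sigma/n}+\sqrt{\|\Sigma\|(k+J)/n}$ [LM1, LM2]. It is attainable in polynomial time [H, CFB, DL, DKP], and so is the optimal order as $\eta$ approaches $1/2$ [CSS]. These results lose constant factors. The following is known about sharp constants when $\Sigma\preceq\sigma^2I$.

* For $d=1$ and $\eta=0$, Catoni [C] obtained the optimal error $(1+o(1))\sigma\sqrt{2k/n}$. Lee and Valiant [LV1] did so without knowing $\sigma$. Van Parys and Zwart [PZ] found the exact large-deviation exponent.
* For $\eta=0$ and $\operatorname{tr}\Sigma/\|\Sigma\|\gg k^2$, the error $(1+o(1))\sqrt{\operatorname{tr}\Sigma/n}$ is attainable [LV2].
* Gupta, Hopkins and Price [GHP] studied the other two terms separately. Put $j_d=\sqrt{2d/(d+1)}$. For $\eta=0$ and $2\le d\ll k$ they obtained $(1-\tau)j_d\,\sigma\sqrt{2k/n}$ with a small $\tau>0$. For $n=\infty$ they showed that the minimax error is $(1+O(\eta))j_d\,\sigma\sqrt{2\eta}$. Their estimators search over all directions and are not polynomial-time in $d$.
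* The recent preprint *Unknown-scale sharp mean estimation under finite covariance* [U] cites a further work, *Optimal sub-Gaussian mean estimation in low dimensions*. I could not consult the text of either. I therefore treat as known the existence of a multivariate estimator with constant $\sqrt2$ for $\eta=0$, even with unknown scale. I cannot exclude further overlap with the case $\eta=0$ of my results.

This paper answers two questions. What is the optimal constant when heavy tails and contamination are both present? Can it be attained in polynomial time?

### Results

Let $D(p)=p-1-\log p$. For $k,J\ge0$, not both zero, let $z$ be the largest number in $[1,2]$ with $JD(z^2)\le k$, and put
$$R(k,J)^2=J(1+z)^2+2\big(k-JD(z^2)\big).\tag{1}$$
Explicitly,
$$R(k,J)^2=\begin{cases}2k+(3+2\log 4)J,& k\ge(3-\log4)J,\\[2pt] (1+z)^2J\ \text{ with } z^2-1-\log z^2=k/J,& k<(3-\log4)J.\end{cases}$$
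The function $R^2$ is continuous, homogeneous of degree one, and lies between $k+J$ and $9(k+J)$. Its endpoints are $R(k,0)=\sqrt{2k}$ and $R(0,J)=2\sqrt J$.

**Theorem 1 (the exact constant).** Let $\mathfrak M$ be the infimum of the radii that an estimator can guarantee with probability $1-\delta$, over all laws with $\Sigma\preceq\sigma^2I_d$ and all adversaries. Along any sequence with $\delta\le1/2$, $d\to\infty$, $d=o(k+J)$ and $k+J=o(n)$,
$$\mathfrak M=(1+o(1))\,\sigma R(k,J)/\sqrt n .$$

**Theorem 2 (one efficient estimator for all $\delta$ and $\eta$).** There is an absolute constant $\kappa_0>0$ and a polynomial-time estimator, using only the data, $\sigma$ and $\varepsilon\in(0,1]$, with the following property. Suppose $\Sigma\preceq\sigma^2I$, and put
$$\bar k=\log(2/\delta)+\frac{26\operatorname{tr}\Sigma}{\varepsilon^2\sigma^2}.$$
If $\bar k+J\le\kappa_0\varepsilon n$, then with probability at least $1-\delta$,
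$$|\hat\mu-\mu|\le\sqrt{1+\varepsilon}\;\sigma R(\bar k,J)/\sqrt n .$$

**Theorem 3 (unknown covariance).** Suppose $\kappa:=\log(2/\delta)/n+\eta\le10^{-4}$. There is a polynomial-time estimator, using only the data, $\delta$ and $\eta$, such that with probability at least $1-\delta$,
$$|\hat\mu-\mu|\le(1+C\kappa)\sqrt{\|\Sigma\|\Big(\frac{2\log(1/\delta)}n+9\eta\Big)}+C\sqrt{\frac{\operatorname{tr}\Sigma}n}.$$

Throughout, $C$ denotes an absolute constant, which I have not optimized.

To my knowledge, three things are new: the constant $R$ between its endpoints, its attainment in polynomial time (including at both endpoints), and its attainment without knowing $\delta$ or $\eta$. Section 6 also shows that $R$ is optimal in every fixed dimension among estimators that adapt to clean data.

I do not determine the sharp constant on the trace term, and the coefficient $9$ in Theorem 3 is not claimed to be optimal.

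### The estimator

Fix a centre $c$ and a level $u>0$, and put $x_i=Y_i-c$. Let $M$ maximize the concave function
$$F_u(M)=\sum_i\log(1+x_i^\top Mx_i)-nu\operatorname{tr}M\qquad\text{over }M\succeq0 .$$
A maximizer exists, and the numbers $m_i=x_i^\top Mx_i$ are unique by strict concavity of the logarithm. Define
$$w_i=\frac1{1+m_i},\qquad T(c,u)=c+\frac1n\sum_iw_ix_i,\qquad K(c,u)=\sum_i(1-w_i).$$
Thus $T$ is a softly winsorized mean: each point is pulled toward $c$, and $K$ counts how many points' worth of weight is moved. The first-order optimality conditions give
$$S:=\frac1n\sum_iw_ix_ix_i^\top\preceq uI,\qquad K=n\operatorname{tr}(MS)=nu\operatorname{tr}M.\tag{2}$$
Theorem 2 uses $u=(1+\varepsilon)\sigma^2$. Theorem 3 chooses $u$ so that $K\approx\frac32\eta n+\frac13\log(1/\delta)$.

### Related methods

Our method shares its setting and several features with Kock and Preinerstorfer's analysis of the univariate winsorized mean [KP], which builds on [LM2]. They choose the winsorization from the contaminated sample itself, with a budget $\lambda_1\eta n+\lambda_2\log(6/\delta)$. They bound the resulting statistic by a function of the clean sample, paying one oscillation for each corrupted point. They keep the budget small by using the Chernoff exponent $D$ in place of Bernstein's inequality.

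Theorem 3 uses a budget of the same form, with a matrix $M$ in place of two quantiles. Their equation $D(p)=\text{const}$ reappears in (1) as the exact minimax constant.

The form of $T$ and the coefficient $1/3$ come from the univariate estimator of [LV1]. The weights have the empirical-likelihood form [O], and spectral reweighting is standard in robust statistics (see [DKP]). The Gaussian perturbation in Lemma 6 follows Catoni and Giulini [CG].

## 2. Scalar inequalities

**Lemma 4.** Let $0<w\le1$, $0<p\le4$ and $\zeta=3(w-p)/(w+2p)$. Then
$$D(p)\ge\zeta\Big(1-\frac{w+p}2\Big)+\frac{(1-w)^2}{13}.$$

*Proof.* Note that $-3/2<\zeta<3$. The function $g(\zeta)=6+4\zeta+\zeta^2-(6-2\zeta)e^\zeta$ is the remainder of a Padé approximation to $e^\zeta$. It satisfies $g(0)=g'(0)=g''(0)=0$ and $g'''(\zeta)=2\zeta e^\zeta$. Taylor's formula and Jensen's inequality give
$$g(\zeta)=\zeta^4\int_0^1x(1-x)^2e^{x\zeta}\,dx\ge\frac{\zeta^4}{12}e^{2\zeta/5}\ge\frac{\zeta^4}{22}.$$

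Put $\chi=p/(6-2\zeta)=(w+2p)/18\le1/2$, $y=pe^\zeta$ and $E=\chi g(\zeta)\ge0$. Since $w=p(3+2\zeta)/(3-\zeta)$,
$$y+E=\chi(6+4\zeta+\zeta^2)=w+\chi\zeta^2=p+\zeta(w+p)/2 .$$
Therefore
$$D(p)-\zeta\Big(1-\frac{w+p}2\Big)=y+E-1-\log y=D(y)+E.$$
Now $1-y\le\sqrt{2D(y)}$ and $y-w\le\chi\zeta^2\le\sqrt{11E}$. Adding these and applying Cauchy–Schwarz gives $(1-w)^2\le13(D(y)+E)$. ∎

**Lemma 5.** Let $t\in\mathbb R$, $m\ge0$ and $w=1/(1+m)$.

(a) If $0\le b\le3$ and $\gamma=3-(3-b)^2/2$, then
$$w(t-t^2/6)+\gamma(1-w)+(1-w)^2/13\le\log(1+t+t^2/3+b^2m).$$

(b) If $1/2\le s<1$, $a=\frac1{4(1-s^2)}$, $\alpha=sa$ and $\beta=2(1-s)$, then
$$w(t-\alpha t^2)+\beta(1-w)\le\log(1+t+at^2+\beta m).$$

The case $m=0$ of (a) is an inequality of Delyon [De].

*Proof.* In each part let $Q$ be the argument of the logarithm. Then $Q\ge1/4$. Put $p=1/Q$ and take $\zeta$ as in Lemma 4. We use
$$\log Q=D(p)+p(Q-1),\qquad 1-w=wm.$$

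(a) Maximizing the first bracket below over $t$ and the second over $b$ gives
$$\begin{aligned}
&w(t-t^2/6)+\gamma(1-w)-p(Q-1)\\
&\quad=\Big[(w-p)t-\frac{w+2p}6t^2\Big]+m\Big[3wb-\frac{w+2p}2b^2-\frac{3w}2\Big]\\
&\quad\le\frac{\zeta(w-p)}2+\zeta(1-w)=\zeta\Big(1-\frac{w+p}2\Big).
\end{aligned}$$
Lemma 4 completes the proof.

(b) For $x>0$ define
$$G(x)=\max_t\big[x(t-\alpha t^2)-p(t+at^2)\big]=\frac{(1-s^2)(x-p)^2}{sx+p}.$$
It suffices to prove
$$G(w)+\beta m(w-p)\le D(p).\tag{3}$$

Suppose $w\ge p$. Then $(sw+p)/(1+s)\ge(w+2p)/3$, so $G(w)\le\beta\zeta(w-p)/2$. Also $m(w-p)\le(1-w)\zeta$. By Lemma 4, the left side of (3) is at most $\beta D(p)\le D(p)$.

Suppose $w<p$. Put $r=(p-w)/w$ and $w'=\min(p,1)$. Since $2(a+\alpha)=1/\beta$, the maximum defining $G(w)$ is attained at $t=-\tau$, where $\tau=\beta r/(1+2a\beta r)$. We have
$$\tau+\alpha\tau^2\le\tau(1+\alpha\beta r)\le\beta r.$$
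Using the same $t$ in the definition of $G(w')$ gives
$$G(w')\ge G(w)-(w'-w)(\tau+\alpha\tau^2)\ge G(w)-(1-w)\beta r=G(w)+\beta m(w-p).$$
If $p\le1$, then $G(w')=0$. If $p>1$, then
$$G(w')=G(1)\le\frac{3(p-1)^2}{2(1+2p)}\le D(p),$$
by $s\ge1/2$ and Lemma 4 with $w=1$. ∎

## 3. Comparison with the clean sample

Fix an integer $\ell\ge5$, which is used only in the analysis. Let $W\sim\chi^2_\ell/\ell$. For $A>0$ and $B\ge0$ put
$$\Lambda(A,B)=\mathbb E\log(A+BW),\qquad\theta=B/(A+B).$$
Clearly $\Lambda(A,B)\ge\log A$. We also have
$$\Lambda(A,B)\ \ge\ \log(A+B)-\frac{2\theta^2}{\ell-2}\ \ge\ \log\Big(A+\frac{\ell-4}{\ell-2}B\Big).\tag{4}$$
For the first inequality, put $x=\theta(W-1)$. Use $\log(1+x)\ge x-x^2/(1+x)$ and $1/(1+x)\le1-\theta+\theta/W$, together with $\mathbb E(W-1)^2=2/\ell$ and $\mathbb E[(W-1)^2/W]=2/(\ell-2)$. The second follows from $\theta^2\le\theta$ and $-x\ge\log(1-x)$.

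The next lemma holds for all centres and matrices at once, so no sample splitting is needed.

**Lemma 6.** Fix $L>0$ and $U>\|\Sigma\|$, and put
$$\Gamma=\frac{(\ell+2)\operatorname{tr}\Sigma}{2(U-\|\Sigma\|)}.$$
There is an event $\mathcal E$, depending only on the clean sample and of probability at least $1-e^{-L}$, on which the following holds. For all $c,v\in\mathbb R^d$, $a\ge1/3$, $N\succeq0$ and
$$V\ge U+4U|v||c-\mu|+|c-\mu|^2,\tag{5}$$
we have, with $t_i=\langle v,X_i-c\rangle$,
$$\sum_i\Lambda\big(1+t_i+at_i^2,\ (X_i-c)^\top N(X_i-c)\big)\le n\langle v,\mu-c\rangle+nV(a|v|^2+\operatorname{tr}N)+L+\Gamma.$$

*Proof.* Put $\xi_i=X_i-\mu$. Let $G$ be an $(\ell+2)\times d$ matrix with independent centred Gaussian entries of variance $1/(2nU)$, and define
$$Z=\mathbb E_G\prod_i|e_1+G\xi_i|^2.$$
By independence,
$$\mathbb EZ=\mathbb E_G(1+\operatorname{tr}G\Sigma G^\top)^n\le\mathbb E_Ge^{n\operatorname{tr}G\Sigma G^\top}=\det(I-\Sigma/U)^{-(\ell+2)/2}\le e^\Gamma.$$
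Let $\mathcal E=\{Z\le e^{L+\Gamma}\}$. Markov's inequality gives the probability bound.

For any matrix $H$, shift $G$ by $H$ in the integral defining $Z$ and apply Jensen's inequality:
$$\log Z\ge\sum_i\mathbb E_G\log|e_1+H\xi_i+G\xi_i|^2-nU\|H\|_F^2.$$
The vector $G\xi_i$ has a rotation-invariant law, and $\log|\cdot|$ is subharmonic on $\mathbb R^{\ell+2}$. So the $i$th expectation is at least $\log|e_1+H\xi_i|^2$. After a rotation and a rescaling, we conclude that on $\mathcal E$ every affine map $f(x)=f(\mu)+H(x-\mu)$ into $\mathbb R^{\ell+2}$ with $f(\mu)\ne0$ satisfies
$$\sum_i\log|f(X_i)|^2\le n\log|f(\mu)|^2+\frac{nU\|H\|_F^2}{|f(\mu)|^2}+L+\Gamma.\tag{6}$$

Let $G'$ be an $\ell\times d$ standard Gaussian matrix. Apply (6) to
$$f(x)=\Big(\sqrt{1-\tfrac1{4a}},\ \ \sqrt a\,\langle v,x-c\rangle+\tfrac1{2\sqrt a},\ \ \ell^{-1/2}G'N^{1/2}(x-c)\Big)$$
and average over $G'$. The left side becomes the sum in the lemma.

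On the right side, $\mathbb E\|H\|_F^2=a|v|^2+\operatorname{tr}N$. Next, $|f(\mu)|^2\ge\max(1/4,\,1-|v||c-\mu|)$, so $|f(\mu)|^{-2}\le1+4|v||c-\mu|$. Finally,
$$\mathbb E\log|f(\mu)|^2\le\mathbb E|f(\mu)|^2-1\le\langle v,\mu-c\rangle+|c-\mu|^2(a|v|^2+\operatorname{tr}N).$$
These three estimates give the claim. ∎

**Proposition 7.** Suppose $a\ge1/3$, $\alpha>0$, $\beta\ge0$ and $\gamma\in\mathbb R$ satisfy
$$\varphi(t,m):=w(t-\alpha t^2)+\gamma(1-w)\le\Lambda(1+t+at^2,\beta m)\tag{7}$$
for all $t\in\mathbb R$ and $m\ge0$, where $w=1/(1+m)$. Put
$$\omega=\max\Big(\frac1{4\alpha},\gamma\Big)-\log\Big(1-\frac1{4a}\Big).$$
Then on $\mathcal E$, for all $c,u,v$ and all $V$ satisfying (5),
$$n\langle v,T(c,u)-\mu\rangle\le n|v|^2(aV+\alpha u)+K(c,u)\Big(\frac{\beta V}u-\gamma\Big)+L+\Gamma+J\omega.\tag{8}$$

*Proof.* Let $\Lambda_i$ be the $i$th summand in Lemma 6 with $N=\beta M$, and let $\varphi_i=\varphi(\langle v,x_i\rangle,m_i)$. If $Y_i=X_i$, then $\varphi_i\le\Lambda_i$ by (7). For every $i$ we have $\varphi_i\le\max(1/(4\alpha),\gamma)$ and $\Lambda_i\ge\log(1-1/(4a))$. Hence
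$$\sum_i\varphi_i\le\sum_i\Lambda_i+J\omega.$$
By (2),
$$\sum_i\varphi_i\ge n\langle v,T-c\rangle-\alpha nu|v|^2+\gamma K,\qquad\operatorname{tr}N=\frac{\beta K}{nu}.$$
Now apply Lemma 6. ∎

## 4. Proof of Theorem 3

Put
$$L=\log(2/\delta),\qquad K_0=\frac L3+\frac{3J}2,\qquad K_1=K_0+1,\qquad\rho=\sqrt{6K_1/n}.$$
Then $\rho^2\le11\kappa$, so $\rho\le1/26$.

**The algorithm.** For each $j$, consider the smallest ball centred at $Y_j$ that contains more than half of the observations. Let $c_0$ be a $Y_j$ for which this ball has the least radius. Given $c_j$:

* If at most $K_1$ observations differ from $c_j$, put $c_{j+1}=c_j$.
* Otherwise choose $u$ with $K(c_j,u)\in[K_0,K_1]$, and put $c_{j+1}=T(c_j,u)$. Section 7 shows how to find such a $u$.

Output the centre reached after $\lceil\log_2n\rceil$ steps.

If $\Sigma=0$, every $c_j$ equals $\mu$. Assume from now on that $\Sigma\ne0$.

**The starting point.** By Markov's and Hoeffding's inequalities, fewer than $n/4$ clean points lie farther than $4\sqrt{\operatorname{tr}\Sigma}$ from $\mu$, except with probability $e^{-n/15}\le\delta/2$. On this event more than half of the $Y_i$ lie within that distance. The selected ball then has radius at most $8\sqrt{\operatorname{tr}\Sigma}$ and contains one of these points. So
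$$|c_0-\mu|\le12\sqrt{\operatorname{tr}\Sigma}.\tag{9}$$

**One step.** In this section put $\sigma^2=\|\Sigma\|$. Apply Lemma 6 with
$$\ell=40000,\qquad\tau^2=\frac{(\ell+2)\operatorname{tr}\Sigma}{2K_0},\qquad U=(\sigma+\tau)^2.$$
Then $\Gamma=K_0\tau/(2\sigma+\tau)\le K_0\tau/\sqrt U\le K_0$. With probability at least $1-\delta$, both $\mathcal E$ and (9) hold, and we assume they do.

Let $c$ be any centre and $c^+$ the next iterate. Put
$$V=U+8\rho\sqrt U\,|c-\mu|+|c-\mu|^2,$$
which satisfies (5) whenever $|v|\le2\rho/\sqrt U$. We claim that
$$|c^+-\mu|\le\rho\sqrt V\,\big(1+12\tau/\sqrt U\big).\tag{10}$$

First suppose $K=K(c,u)\in[K_0,K_1]$, and put $y=u/V$. We begin by bounding $y$. We have
$$1+100mW\ge w+(1-w)100W\ge(100W)^{1-w},$$
and $\mathbb E\log W\ge-\log\mathbb EW^{-1}=-\log\frac\ell{\ell-2}$. Hence $\Lambda(1,100m)\ge\frac92(1-w)$. Sum this over the uncorrupted points and apply Lemma 6 with $v=0$ and $N=100M$:
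$$\tfrac92(K-J)\le100K/y+L+\Gamma.$$
Since $L+\frac92J\le3K$ and $\Gamma\le K$, this gives $y\le200$.

Now choose
$$b=\frac{3y}{2+y},\qquad a=\frac13,\qquad\alpha=\frac16,\qquad\beta=b^2,\qquad\gamma=3-\frac{(3-b)^2}2.$$
With $A=1+t+t^2/3\ge1/4$ and $B=b^2m\le9m$, we have $\theta\le36(1-w)$. So $2\theta^2/(\ell-2)\le(1-w)^2/13$, and (7) follows from (4) and Lemma 5(a). Moreover,
$$\frac\beta y-\gamma=\frac9{2+y}-3,\qquad\omega\le3+\log4<\frac92,$$
and therefore $L+J\omega\le3K$.

Take $v$ in the direction of $T-\mu$, with length
$$\lambda=\frac1{2+y}\sqrt{\frac{54K}{nV}}\le\frac{2\rho}{\sqrt U}.$$
Inequality (8) becomes
$$n\lambda|T-\mu|\le\frac{n\lambda^2V(2+y)}6+\frac{9K}{2+y}+\Gamma=\frac{18K}{2+y}+\Gamma.$$
The unknown ratio $y$ cancels from the main term:
$$|T-\mu|\le\sqrt{\frac{6KV}n}\Big(1+\frac{(2+y)\Gamma}{18K}\Big).$$
Together with $y\le200$ and the bound on $\Gamma$, this proves (10).

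Now suppose that at most $K_1$ observations differ from $c$. Then $K(c,u)\le K_1$ for every $u$. For $y\le1$ the coefficient $9/(2+y)-3$ is nonnegative, so the same calculation holds with $K_1$ in place of $K$. By (2) and Cauchy–Schwarz, $|T(c,u)-c|\le\sqrt u$. Letting $u\to0$ proves (10) for $c^+=c$.

**Iteration.** Put $q_j=|c_j-\mu|/\sqrt U$. By (9), $q_0\le\sqrt{K_0}\le\rho\sqrt n$. By (10),
$$q_{j+1}\le13\rho(1+q_j)\le13\rho+q_j/2.$$
So $q_j\le27\rho$ before the last step, and in that step $V\le(1+945\rho^2)U$. Hence
$$|\hat\mu-\mu|\le(1+500\rho^2)\,\rho\,(\sigma+13\tau).$$
Finally, $\rho^2\le(2k+9J+8)/n$ and $\sigma^2\le\operatorname{tr}\Sigma$. Since $K_1\le6K_0$, we also have $\rho\tau\le C\sqrt{\operatorname{tr}\Sigma/n}$. The theorem follows. ∎

## 5. Proof of Theorem 2

Let $c$ be the estimator of Theorem 3, run with $\delta_0=2e^{-2\kappa_0\varepsilon n}$ and $\eta_0=\kappa_0\varepsilon$. Output
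$$\hat\mu=T(c,u),\qquad u=(1+\varepsilon)\sigma^2.$$
This depends on neither $\delta$ nor $\eta$.

The hypothesis gives $\delta_0\le\delta/2$, $\eta\le\eta_0$ and $\operatorname{tr}\Sigma\le\kappa_0\varepsilon n\sigma^2$. For small $\kappa_0$, Theorem 3 therefore gives
$$|c-\mu|\le C\sigma\sqrt{\kappa_0\varepsilon}$$
with probability at least $1-\delta/2$.

Apply Lemma 6 with $L=\log(2/\delta)$, $U=(1+\varepsilon/4)\sigma^2$ and $\ell=4+\lceil6/\varepsilon\rceil$. Since $\ell+2\le13/\varepsilon$, we have $L+\Gamma\le\bar k$. With probability at least $1-\delta$, both $\mathcal E$ and the bound on $|c-\mu|$ hold.

Let $R=R(\bar k,J)$, let $z\in(1,2]$ be the corresponding number in (1), and put $s=1/z$. Take $a,\alpha,\beta$ from Lemma 5(b). Then
$$a+\alpha=\frac1{4(1-s)},\qquad\beta\le\frac1{4\alpha}.$$
With $\gamma=\beta$, the oscillation in Proposition 7 is $\omega=z-1/z+2\log z$. Substitution in each of the two cases, $z=2$ and $\bar k=JD(z^2)$, shows that
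$$\bar k+J\omega=(1-s)R^2.\tag{11}$$

Take $v$ in the direction of $\hat\mu-\mu$, with length
$$\lambda=\frac{2(1-s)R}{\sqrt{nu}}\le\frac{3\sqrt{\kappa_0\varepsilon}}\sigma.$$
If $\kappa_0$ is small enough, $V=(1+\varepsilon/2)\sigma^2$ satisfies (5). Also
$$u/V\ge1+\varepsilon/3\ge(\ell-2)/(\ell-4).$$
By (4) and Lemma 5(b), condition (7) therefore holds for the parameters $(a,\ \alpha,\ \beta u/V,\ \gamma=\beta)$. For these parameters the term containing $K$ in (8) vanishes. Using $V\le u$ and (11),
$$n\lambda|\hat\mu-\mu|\le n\lambda^2u(a+\alpha)+\bar k+J\omega=2(1-s)R^2.$$
Thus $|\hat\mu-\mu|\le R\sqrt{u/n}$. ∎

## 6. Proof of Theorem 1

**Upper bound.** Fix $\varepsilon$. Since $\operatorname{tr}\Sigma\le d\sigma^2$, we have $\bar k=k+o(k+J)$, and the hypothesis of Theorem 2 eventually holds. Continuity and homogeneity give $R(\bar k,J)=(1+o(1))R(k,J)$. Now let $\varepsilon\to0$.

**Lower bound.** The construction combines the reflected atoms of [GHP] with a large deviation in the number of points that fall on the atom.

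Take $\sigma=1$ and put $N=k+J$, which tends to infinity. Passing to a subsequence, assume $(k,J)/N\to(k_*,J_*)$. Fix $\nu\in(0,1/2)$ and put
$$(k',J')=(1-\nu)N(k_*,J_*),\qquad R'=R(k',J')=(\sqrt{1-\nu}+o(1))R(k,J).$$
Let $z$ correspond to $(k',J')$ in (1). It does not depend on $n$. Define
$$q=\frac{J'}n,\quad k_G=k'-J'D(z^2),\quad\tau=\frac{\sqrt{2k_G}}{R'},\quad h=\frac{(1+z)\sqrt n}{R'},\quad\Delta=\frac{2k_G}{R'\sqrt n}.$$

*Three laws on the line.* Let $g\sim N(0,1)$, $B\sim\mathrm{Ber}(q)$ and $B'\sim\mathrm{Ber}(z^2q)$ be independent. Put
$$\mathsf Q=\mathrm{law}(\tau g+hB),\qquad\mathsf Q'=\mathrm{law}\Big(\tau g-\frac hzB\Big),\qquad\mathsf P=\mathrm{law}\Big(\tau g-\Delta-\frac hzB'\Big).$$
By (1), the variances of $\mathsf P$ and $\mathsf Q$ are at most $\tau^2+h^2q=1$. Their means differ by
$$\Delta+hq(1+z)=R'/\sqrt n.$$

If $k_*=0$, then $\mathsf Q'=\mathsf P$. If $k_*>0$, data processing gives
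$$n\,\mathrm{KL}(\mathsf Q'\|\mathsf P)\le k_G+n\,\mathrm{KL}\big(\mathrm{Ber}(q)\|\mathrm{Ber}(z^2q)\big)=k'+O(nq^2)=(1-\nu+o(1))k.\tag{12}$$
The Gaussian shift contributes $n\Delta^2/(2\tau^2)=k_G$ here, or zero when $\tau=\Delta=0$.

*The adversaries.* Let $Q=\mathsf Q^{\otimes d}$. Form $P_j$ and $Q'_j$ by replacing its $j$th factor by $\mathsf P$ and $\mathsf Q'$ respectively. Each $P_j$ has covariance at most $I$ and mean
$$\mu_j=\mu_Q-(R'/\sqrt n)e_j.$$

The conditional law of $\tau g+hB$ given $\tau g-(h/z)B$ is a Markov kernel. It sends $\mathsf Q'$ to $\mathsf Q$, and it moves a $\mathsf Q'$-distributed point with probability $q$. Adversary $j$ applies this kernel independently to the $j$th coordinate of each observation. If that would change more than $J$ observations, it does nothing.

We have $\Pr(\mathrm{Bin}(n,q)>J)\to0$. So when the input has law $(Q'_j)^{\otimes n}$, the output is within total variation distance $o(1)$ of $Q^{\otimes n}$.

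*Every estimator fails for some $j$.* Put $t=(1-\nu)R'/\sqrt n$. The mean squared distance from any point to $m$ of the $\mu_j$ is at least $(1-1/m)R'^2/n$. Hence a ball of radius $t$ contains at most $1/\nu$ of them. For any estimator there is therefore a $j$ with
$$Q^{\otimes n}\big(|\hat\mu-\mu_j|\le t\big)\le\frac1{\nu d}\to0.\tag{13}$$

Run adversary $j$ and then the estimator. Let $\pi'$ and $\pi$ be the probabilities of $|\hat\mu-\mu_j|>t$ when the input is drawn from $Q_j'$ and from $P_j$ respectively. By (13), $\pi'\to1$.

If $k_*=0$, then $\pi=\pi'>\delta$ eventually. If $k_*>0$, then $k\to\infty$, and data processing with (12) gives
$$\pi'\log(1/\pi)-\log2\le(1-\nu+o(1))k.$$
Again $\pi>e^{-k}=\delta$ eventually. Hence $\mathfrak M\ge t$ eventually. Letting $\nu\to0$ completes the proof. ∎

**Corollary 8 (fixed dimension).** Keep the assumptions of Theorem 1 except $d\to\infty$. Consider estimators whose error on uncontaminated samples is $o_P(\sigma\sqrt{(k+J)/n})$, uniformly over laws with $\Sigma\preceq\sigma^2I$. Among these, the optimal radius is still $(1+o(1))\sigma R(k,J)/\sqrt n$.

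*Proof.* The estimator of Theorem 2 has this property: apply that theorem with $\eta=0$ and any fixed failure probability. Conversely, for any such estimator the probability in (13) tends to zero with $j=1$, because $Q$ has covariance at most $I$. That was the only use of $d\to\infty$. ∎

For $d=1$ and $k=o(J)$, this radius is asymptotically $2\sigma\sqrt\eta$. When $\eta$ is known, the population minimax error is asymptotically $\sigma\sqrt{2\eta}$ [GHP]. The factor $\sqrt2$ between them makes precise the remark in [KP] that adapting to $\eta$ does not appear to be free.

## 7. Computation

For rational inputs, "polynomial time" means that the stated bounds are met up to any additive $\xi>0$, in time polynomial in the input length and $\log(1/\xi)$.

**Fixed $u$.** By (2), the maximizers of $F_u$ lie in $\{M\succeq0,\ \operatorname{tr}M\le1/u\}$. The ellipsoid method [GLS] finds a feasible $M'$ whose value is within $\iota$ of the maximum, in time polynomial in the input length and $\log(1/\iota)$. Let $w_i'$ be its weights. By (2),
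$$F_u(M)-F_u(M')=\sum_iD(w_i/w_i')+n\operatorname{tr}\big((uI-S)M'\big)\ge\sum_iD(w_i/w_i').$$
For $\iota\le1/100$ this implies $|w_i'-w_i|\le2\sqrt\iota$. So $T$ and $K$ can be computed to any accuracy.

**Finding $u$.** Replacing $u$ by $(1+x)u$, with $x\ge0$, changes $F_u$ by at most $nx$ on the set above. The new maximizer is therefore $2nx$-optimal for the old problem. When $2nx\le1/100$, it follows that $K$ changes by at most $2n\sqrt{2nx}$.

We have $K=0$ at $u=\max_i|x_i|^2$. At $u=\min_{x_i\ne0}|x_i|^2/(4n^2)$, the bound $w_i|x_i|^2\le nu$ from (2) gives $w_i\le1/(4n)$ whenever $x_i\neq0$. If more than $K_1$ of the $x_i$ are nonzero, then $K>K_0+3/4$ at this level. Bisection for the value $K_0+1/2$ thus finds an admissible $u$ in polynomially many steps.

**Rounding.** The right side of (10) is an increasing, $\frac12$-Lipschitz function of $|c-\mu|$. An error of $\xi/2$ in each step therefore adds at most $\xi$ to the final bound.
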